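\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hits}{\mathrm{hits}}
\newcommand{\con}{\mathtt{query}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}

\title{Optimal Time--Accuracy Trade-offs for\\ Group Range and Dynamic Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
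We determine how much better than random guessing a cell-probe data structure can do on the Group Range problem, and on Dynamic Connectivity in forests, in amortized time $\epsilon\log n$. Alman, Wang and Yu bounded its advantage by $O(\sqrt\epsilon)$ for the first problem and by $O(1/\sqrt{\log(1/\epsilon)})$ for the second. We prove the optimal bound $O(\epsilon)$ for both, and show that it is exceeded by $\delta$ only with probability $O(\exp(-\Omega(\delta^2n)))$. We also remove their assumption that group elements are encoded with almost no redundancy.

For connectivity, we further show that queries of cost $n^{1-\Omega(1)}$ do not help when updates are fast. This extends a theorem of \Patrascu{} and Thorup from Las Vegas data structures on general graphs to Monte Carlo data structures on forests. As a result, for update time $t_u\ge1$ and query time $1\le t_q\le n^{1-\Omega(1)}$, the best possible advantage on forests is
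\[
\Theta\left(\min\left\{1,\ \frac{\min\{t_u,t_q\}\log(2+t_u/t_q)}{\log n}\right\}\right).
\]
\end{abstract}

\section{Introduction}

In Yao's cell-probe model~\cite{Yao81}, a data structure pays for its accesses to a memory of $w$-bit cells and for nothing else. Few dynamic problems are completely understood in this model. Partial sums and connectivity in forests are two of them: \Patrascu{} and Demaine~\cite{PD06} proved that balanced trees, with $O(\log n)$ time per operation, are optimal for both.

Alman, Wang and Yu~\cite{AWY18} asked what can be done below this threshold if almost half of the answers may be wrong. To state their results and ours, consider a run of a data structure on a sequence of updates and Boolean queries. Let $T$ be the total number of probes. Let $\adv$, the \emph{advantage}, be the fraction of correctly answered queries minus $1/2$. Both are random variables.

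There is a simple way to trade time for advantage: run the exact data structure during an $\epsilon$-fraction of the sequence, and guess at all other times. On $O(n)$ operations this gives $T=O(\epsilon n\log n)$ and advantage $\Omega(\epsilon)$, for $\epsilon\ge1/\log n$. We prove that nothing better is possible.

\subsection{Group Range Problem}

Fix a finite group $G$ and an encoding $e:G\to\{0,1\}^s$. The \emph{Group Range problem} is to maintain $a_0,\dots,a_{n-1}\in G$ under two operations:
\begin{itemize}
\item Update$(i,a)$ replaces $a_i$ by $a$.
\item Query$(l,r,k)$ asks for bit $k$ of $e(a_la_{l+1}\cdots a_r)$.
\end{itemize}
Suppose that $w$ and $\log|G|$ are $\Theta(\log n)$, that $e$ is injective with $s\le(1+\epsilon)\log|G|$, and that $\epsilon=\Omega(1/\log n)$. The main theorem of~\cite{AWY18} says that, on a hard distribution, time $\epsilon n\log n$ yields advantage $\delta\gg\sqrt\epsilon$ with probability at most $\exp(-\Omega(\delta^2n))$.

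Our bound applies to every group and every nonconstant encoding. The \emph{VC-dimension} of $e$ is the size of the largest set of coordinates on which $e(G)$ takes all possible patterns.

\begin{theorem}\label{thm:group}
There are absolute constants $C,c>0$ such that the following holds for large $n$ and $\log n\le w\le n^{1/30}$. Let $e:G\to\{0,1\}^s$ have VC-dimension $d\ge1$, and put $\tau=\log n/\log(2+w/d)$. There is a distribution over $\Theta(n)$ updates and $\Theta(n)$ queries for the Group Range problem on which every randomized data structure satisfies, for all $\delta>0$,
\[
\Pr\left[\adv\ge C\frac{T}{n\tau}+\delta\right]\le3\exp(-c\delta^2n).
\]
\end{theorem}

If $e$ is injective, the Sauer--Shelah lemma~\cite{Sauer72,Shelah72} gives $|G|\le(3s/d)^d$. Hence $d=\Omega(\log|G|)$ whenever $s=O(\log|G|)$, and in the setting of~\cite{AWY18} we have $\tau=\Theta(\log n)$. So the condition $\delta\gg\sqrt\epsilon$ becomes $\delta\gg\epsilon$, the restriction on $\epsilon$ disappears, and the encoding may be redundant by any constant factor.

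\subsection{Dynamic Connectivity}

In \emph{Dynamic Connectivity}, edges of an undirected $n$-vertex graph are inserted and deleted, and $\con(u,v)$ asks whether $u$ and $v$ lie in one component. For this problem we take $w=\Theta(\log n)$, and constants may depend on the bound on $w/\log n$. The lower bound of~\cite{PD06} allows only polynomially small error. The bound of~\cite{AWY18} limits the advantage in time $\epsilon n\log n$ to $O(1/\sqrt{\log(1/\epsilon)})$. The case $\beta=1$ of the next theorem lowers this to $O(\epsilon)$.

\begin{theorem}\label{thm:conn}
There are $C,c>0$ such that the following holds for large $n$ and every integer $1\le\beta\le n^{1/30}$. There is a distribution over $\Theta(n)$ updates and $\Theta(\beta n)$ queries, under which the graph is always a forest, on which every randomized data structure satisfies, for all $\delta>0$,
\[
\Pr\left[\adv\ge C\frac{T\log(2\beta)}{\beta n\log n}+\delta\right]\le3\exp(-c\delta^2n).
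\]
\end{theorem}

For example, with constant time per operation the bound on the advantage drops from $O(1/\sqrt{\log\log n})$ to $O(1/\log n)$.

One might hope to make up for fast updates with slow queries. \Patrascu{} and Thorup~\cite{PT11} showed that update time $o(\log n)$ forces query time $n^{1-o(1)}$. Their theorem concerns Las Vegas data structures, and their hard graphs contain cycles. We remove both restrictions and again obtain the optimal advantage.

\begin{theorem}\label{thm:slow}
For every constant $0<\gamma\le1/2$ there are $C,c>0$ such that the following holds for large $n$. There is a distribution over $\Theta(n)$ updates and at most $n^\gamma$ queries, under which the graph is always a forest, on which every randomized data structure satisfies
\[
\Pr\left[\adv\ge C\frac{T}{n\log n}+n^{-c}\right]\le\exp(-n^c).
\]
\end{theorem}

Here $n^{1-\gamma}$ probes per query add at most $n$ to $T$. We do not claim that the failure probability in Theorem~\ref{thm:slow} is optimal.

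\subsection{Further Results}

Say that a data structure has \emph{costs} $(t_u,t_q)$ and \emph{advantage} $\delta$ if $\E[T]\le Ut_u+Nt_q$ and $\E[\adv]\ge\delta$ on every sequence of $U$ updates and $N\ge1$ queries. Theorems~\ref{thm:conn} and~\ref{thm:slow} settle the relation between these three parameters. In upper bounds for graphs we assume $w\ge3\log n$, so that edges can index a table.

\begin{corollary}\label{cor:tradeoff}
Fix $\gamma>0$, and let $t_u\ge1$ and $1\le t_q\le n^{1-\gamma}$. The largest advantage of a data structure for Dynamic Connectivity in forests with costs $(O(t_u),O(t_q))$ is
\[
\Theta\left(\min\left\{1,\ \frac{\min\{t_u,t_q\}\log(2+t_u/t_q)}{\log n}\right\}\right).
\]
\end{corollary}

The exponent $\delta^2n$ in Theorem~\ref{thm:group}, and in Theorem~\ref{thm:conn} for $\beta=1$, is attained by tossing coins. The dependence on time and on the encoding is also the right one.

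\begin{proposition}\label{prop:upper}
Let $\log n\le w\le n^{1/30}$.
\begin{enumerate}
\item[(a)] Put $\tau_0=\log n$ for connectivity in forests, and $\tau_0=\log n/\log(2+w/\log|G|)$ for Group Range with $1\le\log|G|\le w$. For $1/\tau_0\le\epsilon\le1$ and any given sequence length $O(n)$, some data structure always has $T=O(\epsilon n\tau_0)$, and has $\E[\adv]\ge\epsilon/4$.
\item[(b)] For $1\le a\le w/2$ and $b\ge1$, the group $\mathbb Z_2^{ab}$ has an injective encoding of length $a2^b$ and VC-dimension $a$ for which Group Range can be solved in time $O(\log n/\log(2+w/a))$ per operation, with error probability at most $1/4$ per query.
\end{enumerate}
\end{proposition}

By (a), Theorem~\ref{thm:group} is tight for every group with $\log|G|\le w$ and every injective encoding of length $O(\log|G|)$. By (b), with $ab=\Theta(w)$ and $b\to\infty$, an $\Omega(\log n)$ bound can fail as soon as $s/\log|G|$ is unbounded.

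\subsection{Our Technique and Related Work}

The bit-reversal update order, the layered graphs, and the counting of cells shared by adjacent intervals all come from~\cite{PD06}. From~\cite{AWY18} we take the online simulation, in which one player answers each query from a partly outdated memory. We also follow~\cite{AWY18} in joining half of a layer to a special vertex and querying a random vertex.

The new step in Theorems~\ref{thm:group} and~\ref{thm:conn} is to run many such simulations, with increasingly outdated memories, and to bound the differences between consecutive ones. This is the chaining method from the study of random processes. The use of VC-dimension in one-way communication goes back to Kremer, Nisan and Ron~\cite{KNR99}.

Theorem~\ref{thm:slow} starts from the nondeterministic simulation of~\cite{PD06,PT11}. We choose its separator at random, in the spirit of H{\aa}stad and Wigderson~\cite{HW07}. This turns a cover by rectangles into a fractional partition, as in the partition bound of Jain and Klauck~\cite{JK10}. The resulting game is about interleaved group products, studied by Gowers and Viola~\cite{GV19}. Our analysis of it adapts a Fourier calculation of Derksen and Viola~\cite{DV23}.

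For some harder problems, amortized bounds of $\Omega((\log n/\log\log n)^2)$ are known even in the presence of errors. Weinstein and Yu~\cite{WY16} proved one for weighted range counting. Ko~\cite{Ko26} recently proved one for multiphase Disjointness with small constant error, and his proof also equalizes acceptance probabilities in order to control errors. Such bounds cannot hold for our problems, which have $O(\log n)$-time solutions.

\subsection{Organization}

Section~\ref{sec:model} defines hiding distributions, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:chain} shows that hiding distributions are hard. Sections~\ref{sec:group}, \ref{sec:conn} and~\ref{sec:slow} prove Theorems~\ref{thm:group}, \ref{thm:conn} and~\ref{thm:slow}, respectively. Appendix~\ref{app:further} proves the further results.

\section{The Model and Hiding Distributions}\label{sec:model}

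Logarithms are binary and $\exp$ is the natural exponential. The memory has $2^w$ cells, where $w\ge\log n$. An operation is a finite decision tree, defined for every memory content. Each of its probes reads a cell and may overwrite it. The tree may depend on the position of the operation in the sequence, and only the memory persists between operations. A randomized data structure is a distribution over deterministic ones, so in lower bounds we may fix its coins.

We write an answer bit $x$ as $(-1)^x$, with ``connected'' being the bit $1$. If there are $N$ queries, the \emph{score} $S=2N\cdot\adv$ is the number of right answers minus the number of wrong ones.

For a power of two $P$, let $\rev$ reverse the $\log P$ bits of an integer in $[0,P)$. If $K\le P$ is a power of two, then any $K$ consecutive integers have distinct residues modulo $K$. So $\rev$ sends one of them into each aligned interval of length $P/K$.

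\paragraph{Rounds and trials.}
We consider random sequences that consist of a fixed prefix followed by $R=2^L$ \emph{rounds}, numbered from $0$, each of a fixed length. Put $L_0=\lfloor L/10\rfloor$ and
\[
\Lambda(t)=\{\ell: 0\le\ell<L_0,\ \text{bit $\ell$ of $t$ is }1\}.
\]
Round $t$ is \emph{active} if $t\ge R/2$ and $|\Lambda(t)|\ge L_0/2$. At least $R/4$ rounds are active.

Every query ends a \emph{trial}, which is a block of consecutive operations containing no other query. Trials occupy fixed disjoint places inside active rounds, and are numbered $1,\dots,N$. Given all operations before trial $i$, let $\mu_i$ be the distribution of that trial. Let $f_i(q)\in\{\pm1\}$ be the correct answer if the trial is $q$. We write $\E_i$ for the average over $q\sim\mu_i$. This average is a function of the earlier operations.

For $t\ge R/2$, $\ell\in\Lambda(t)$ and $0\le j\le L-L_0$, define two adjacent intervals. Bob's interval $I_B(t,\ell)$ is the aligned block of $2^\ell$ rounds containing $t$. Alice's interval $I_A(t,\ell,j)$ consists of the $2^{\ell+j}$ rounds just before it.

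\begin{definition}\label{def:hiding}
The distribution is \emph{hiding at rate $\eta>0$} if it has weights and views as follows.

Each trial $i$, in round $t$, has weights $\omega_{i,\ell}(q)\in[0,4/L_0]$ for $\ell\in\Lambda(t)$. They are determined by the earlier operations, and $\sum_\ell\omega_{i,\ell}(q)=1$ on the support of $\mu_i$.

For each active $t$, each $\ell\in\Lambda(t)$ and each $6\le j\le L-L_0$, there is a random variable $\cV$, \emph{Bob's view}, with two properties. In both, $i$ ranges over the trials of round $t$.
\begin{enumerate}
\item[(a)] $\cV$ determines the operations before $I_A(t,\ell,j)$, the operations of $I_B(t,\ell)$ that precede the last trial of round $t$, and the functions $\omega_{i,\ell}$.
\item[(b)] If real functions $\phi_i$ are determined by $\cV$, and $\phi_i$ vanishes wherever $\omega_{i,\ell}$ does, then
\[
\E\left[\exp\left(\sum_i\E_i\left[\phi_if_i-\frac{\phi_i^2}{2^{\ell+j}\eta}\right]\right)\,\middle|\,\cV\right]\le1.
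\]
\end{enumerate}
\end{definition}

Informally, the answers to the possible trials look to Bob like many independent fair coins, about $\eta$ for each trial in Alice's interval. The definition does not mention any data structure.

\begin{theorem}\label{thm:chain}
There are absolute constants $C,c>0$ such that the following holds for large $L$. Suppose that a distribution is hiding at rate $\eta$, with $w\ge L$, $w/\eta\le R^{1/20}$ and $\min\{1,\eta\}N\le R^{1.1}$. Then every data structure satisfies, for all $\delta>0$,
\[
\Pr\left[S\ge C\,\frac{\log(2+w/\eta)}{L}\,T+\delta N\right]\le3\exp\left(-c\min\{1,\eta\}\delta^2N\right).
\]
\end{theorem}

\section{Proof Overviews}\label{sec:overview}

\subsection{Advantage Linear in Time}

Suppose that $T=\epsilon n\log n$ and $\eta\approx w$. When $I_A$ and $I_B$ have comparable lengths, the cells they share typically carry an $\epsilon$-fraction of the entropy of $I_A$. So much information can bias every answer by $\sqrt\epsilon$, and this is the source of the square root in~\cite{AWY18}.

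Now make $I_A$ longer by a factor of $2^j$, and let $D^j$ be Bob's simulated answer. The shared cells carry only about a $j2^{-j}\epsilon$ fraction of the entropy, but $D^j$ differs from the real answer with probability about $j\epsilon$. The best single choice of $j$ gives advantage $O(\epsilon\log(1/\epsilon))$.

Instead we use all $j$. Bob can compute $D^j-D^{j+1}$, because he can always forget more than he has to. This difference is supported on about a $j\epsilon$ fraction of the queries. Its correlation with the truth is therefore about $\sqrt{j\epsilon\cdot j2^{-j}\epsilon}$, and these terms sum to $O(\epsilon)$.

To handle a general encoding, we insert an extra update just before each query. It steers the queried product into a set on which $d$ of the bits are exactly uniform. This update leaks information about nearby prefix products. The weights in Definition~\ref{def:hiding} let each trial use only those levels $\ell$ at which no earlier leak is close.

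\subsection{Slow Queries}

A slow query can read cells from every level, so the argument above no longer applies. We instead give Alice and Bob alternate factors of a product of $2k$ permutations of $B$ points. We show that, roughly, $x$ bits of communication reveal only $O(x/k+\sqrt B)$ bits about the product. The queries ask for the Hadamard encoding of each value of the product. Advantage $\delta$ confines about $\delta B$ of these values to short lists, and this takes $\Omega(\delta B\log B)$ bits. So the players must spend $\Omega(\delta kB\log B)$ bits, however few the queries are.

\section{From Hiding to Lower Bounds}\label{sec:chain}

This section proves Theorem~\ref{thm:chain}. Fix a deterministic data structure. Let $D_i(q)$ be its answer, and $T_i(q)$ its number of probes, if trial $i$ is $q$. Put
\[
j_0=\max\{6,\lceil\log(w/\eta)\rceil\},\qquad
\bar T=\frac{(j_0+1)T}{L_0},\qquad
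y_i(q)=\min\left\{1,\frac{(j_0+1)T_i(q)}{L_0}\right\},\qquad
Y=\sum_i\E_i[y_i].
\]
We may assume that $\delta\le1$ and $\min\{1,\eta\}\delta^2N\ge1$, since otherwise the theorem is trivial for $c\le1$. Then $1/\delta\le R^{0.55}$. Let $u_*$ be the least integer with $2^{2u_*/3}\ge16/\delta$, and put $J=j_0+u_*$. Then $2^{2u_*/3}\le32/\delta$, and
\[
J\le0.875L+14\le L-L_0.
\]
Throughout the section, $j_0\le j\le J$ and $u=j-j_0$.

\subsection{Step One: Outdated Memories}

\begin{lemma}\label{lem:levels}
For any rounds $t'$ and $t\ge R/2$, at most $j+1$ levels $\ell\in\Lambda(t)$ have $t'\in I_A(t,\ell,j)$.
\end{lemma}

\begin{proof}
Let $\ell_1>\dots>\ell_r$ be these levels, and assume $r\ge2$. Let $t_\ell$ be the first round of $I_B(t,\ell)$, which is $t$ with its lowest $\ell$ bits cleared. We have $t'<t_{\ell_1}$. Since bit $\ell_2$ of $t$ is $1$, we also have $t_{\ell_r}\ge t_{\ell_1}+2^{\ell_2}$. Thus $2^{\ell_2}<t_{\ell_r}-t'\le2^{\ell_r+j}$. The $r-1$ levels $\ell_2,\dots,\ell_r$ therefore lie in $[\ell_r,\ell_r+j)$.
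\end{proof}

Consider trial $i$ in round $t$, and a level $\ell\in\Lambda(t)$. Form the following \emph{outdated memory} just before the trial. Cells that have been probed since the start of $I_B(t,\ell)$ hold their true contents. Every other cell holds the content it had at the start of $I_A(t,\ell,j)$. Let $D_i^{\ell,j}(q)$ be the answer obtained by running $q$ on this memory.

The outdated memory can be wrong only at cells whose latest probe was in $I_A(t,\ell,j)$. So $D_i^{\ell,j}(q)=D_i(q)$ unless the real run of $q$ probes such a cell. By Lemma~\ref{lem:levels}, on the support of $\mu_i$,
\begin{equation}\label{eq:differ}
\sum_\ell\omega_{i,\ell}\,\one[D_i^{\ell,j}\ne D_i]\le\min\left\{1,\frac{4(j+1)T_i}{L_0}\right\}\le4(u+1)y_i.
\end{equation}
Define the links of the chain by
\[
\psi_i^{\ell,j}=L_0\,\omega_{i,\ell}\,(D_i^{\ell,j}-D_i^{\ell,j+1})\quad(j<J),\qquad
\psi_i^{\ell,J}=L_0\,\omega_{i,\ell}\,D_i^{\ell,J},
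\]
and put
\[
Z=\sum_i\E_i[D_if_i],\qquad
Z_j=\frac1{L_0}\sum_{i,\ell}\E_i[\psi_i^{\ell,j}f_i],\qquad
Q_j=\frac1{L_0}\sum_{i,\ell}\E_i[(\psi_i^{\ell,j})^2].
\]
The sum of the links telescopes. Using~\eqref{eq:differ} for $j_0$, we get
\begin{equation}\label{eq:telescope}
Z\le8Y+\sum_{j=j_0}^JZ_j.
\end{equation}
Next, $L_0\omega_{i,\ell}\le4$, and $(D_i^{\ell,j}-D_i^{\ell,j+1})^2\le4\cdot\one[D_i^{\ell,j}\ne D_i]+4\cdot\one[D_i^{\ell,j+1}\ne D_i]$. So~\eqref{eq:differ} gives
\begin{equation}\label{eq:variance}
Q_j\le128(u+2)Y\quad(j<J),\qquad Q_J\le4N.
\end{equation}

\subsection{Step Two: The Communication Game}

\begin{lemma}\label{lem:link}
For every $\lambda>0$,
\[
\E\exp\left(\lambda Z_j-\frac{\lambda^2Q_j}{\eta}-\frac{3w(j+1)T}{2^jL_0}\right)\le2.
\]
\end{lemma}

\begin{proof}
A \emph{node} $v$ of level $\ell<L_0$ is an aligned block of $2^\ell$ rounds in $[R/2,R)$ whose numbers have bit $\ell$ equal to $1$. All rounds $t\in v$ have the same intervals $I_B=v$ and $I_A=I_A(t,\ell,j)$. Alice's message $M_v$ lists the cells probed in both intervals, with their contents at the end of $I_A$. Let $|M_v|$ be the number of these cells. Charge each one to its first probe in $I_B$. The previous probe to that cell lies in $I_A$, so Lemma~\ref{lem:levels} gives
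\begin{equation}\label{eq:messages}
\sum_v|M_v|\le(j+1)T.
\end{equation}

Fix $v$ and an active round $t\in v$, and let $M$ be any fixed list of distinct addresses with contents. Bob can do the following using only his view. He takes the memory from the start of $I_A$, overwrites it according to $M$, and runs the operations of $I_B$ up to a trial $i$ of round $t$. He also knows all memory states before $I_A$. From this run he forms the outdated memory for $j$, and that for $j+1$ if $j<J$, and he computes a version $\psi_i^M$ of the link $\psi_i^{\ell,j}$. If $M=M_v$, his run is the real one, and $\psi_i^M=\psi_i^{\ell,j}$.

Let $X_t^M=\sum_i\E_i[\lambda\psi_i^Mf_i-\lambda^2(\psi_i^M)^2/\eta]$, summed over the trials of round $t$, and let $X_t^M=0$ for inactive rounds. Let $\mathcal P$ denote the operations before $I_A$. Definition~\ref{def:hiding}, applied with $\phi_i=2^{\ell+j}\lambda\psi_i^M$, gives $\E[\exp(2^{\ell+j}X_t^M)\mid\mathcal P]\le1$. Averaging over the $2^\ell$ rounds of $v$ and using convexity,
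\[
\E\Big[\exp\Big(2^j\sum_{t\in v}X_t^M\Big)\,\Big|\,\mathcal P\Big]\le1.
\]
There are at most $4^{wr}$ lists of $r$ cells, and $4\exp(-3)<1/5$. Summing over all $M$ with weights $\exp(-3w|M|)$, we find that
\[
W_v=\exp\Big(2^j\sum_{t\in v}X_t^{M_v}-3w|M_v|\Big)
\quad\text{satisfies}\quad
\E[W_v\mid\mathcal P]\le1+2\cdot5^{-w}.
\]

The variable $W_v$ is determined by the operations up to the end of $v$. Split the nodes of each level into $2^j$ classes, by taking every $2^j$-th node. Within a class the intervals $I_A\cup I_B$ are disjoint. So the product of the $W_v$ over a class has expectation at most $(1+2\cdot5^{-w})^R\le2$. H\"older's inequality over all $2^jL_0$ classes gives $\E\prod_vW_v^{1/(2^jL_0)}\le2$. The lemma now follows from~\eqref{eq:messages}.
\end{proof}

\subsection{Step Three: Summing the Chain}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $\lambda_j=\eta\,2^{-2u/3}$ and
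\[
E_j=Z_j-2^{-2u/3}Q_j-3(u+1)2^{-u/3}\,\bar T.
\]
Since $w\le2^{j_0}\eta$ and $j+1\le(u+1)(j_0+1)$, Lemma~\ref{lem:link} gives $\E\exp(\lambda_jE_j)\le2$. Define $\lambda$ by $1/\lambda=\sum_j1/\lambda_j$. Then $1/\lambda\le3\cdot2^{2u_*/3}/\eta\le96/(\eta\delta)$. H\"older's inequality gives $\E\exp(\lambda\sum_jE_j)\le2$, and so
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_jE_j\ge\delta N/4\Big]\le2\exp(-\eta\delta^2N/384).
\end{equation}
The series $\sum_u(u+2)2^{-u/3}$ converges, and $2^{-2u_*/3}Q_J\le\delta N/4$. So~\eqref{eq:telescope} and~\eqref{eq:variance} give, for an absolute constant $C_1$,
\[
Z\le C_1(Y+\bar T)+\delta N/4+\sum_jE_j.
\]

Let $q_i$ be the actual $i$-th trial, so that $S=\sum_iD_i(q_i)f_i(q_i)$ and $\sum_iy_i(q_i)\le\bar T$. The variable
\[
\Xi=S-Z+C_1\Big(Y-\sum_iy_i(q_i)\Big)
\]
is a sum of $N$ martingale differences, each of absolute value at most $2+C_1$. By the Azuma--Hoeffding inequality, $\Pr[\Xi\ge\delta N/2]\le\exp(-\delta^2N/(8(2+C_1)^2))$. Finally,
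\[
S\le2C_1\bar T+\delta N/4+\sum_jE_j+\Xi,
\]
and $\bar T=O(T\log(2+w/\eta)/L)$. Together with~\eqref{eq:tail}, this proves the theorem.
\end{proof}

\section{The Group Range Problem}\label{sec:group}

This section proves Theorem~\ref{thm:group}. By the definition of $d$, there are a set $\Sigma$ of $d$ coordinates and a set $H\subseteq G$ such that $h\mapsto e(h)|_\Sigma$ is a bijection from $H$ to $\{0,1\}^\Sigma$. Write $\chi_k(h)=(-1)^{e(h)_k}$. For uniform $h\in H$, the signs $\chi_k(h)$ with $k\in\Sigma$ are independent and uniform.

\subsection{The Hard Distribution}

Let $R$ be the largest power of two with $2R\le n$. A \emph{position} is an integer $r\in[0,R)$. It owns a data entry $a_{2r}$ and a scratch entry $a_{2r+1}$. Write $g_r=a_0a_1\cdots a_{2r}$ for the current prefix product.

The fixed prefix sets every entry to the identity. Round $t$ first performs Update$(2\rev(t),x_t)$ for a fresh uniform $x_t\in G$. If the round is active, it then draws $r_t\in A_t$, $h_t\in H$ and $k_t\in\Sigma$ uniformly and independently, where $A_t$ is defined below. Its only trial is
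\[
\text{Update}(2r_t+1,\ g_{r_t}^{-1}h_t),\qquad\text{Query}(0,\ 2r_t+1,\ k_t),
\]
whose correct answer is $\chi_{k_t}(h_t)$. One more update then resets the scratch entry to the identity. We name a trial by a triple $(r,b,k)$, where $b$ is the element it writes.

To define $A_t$, let $\ell\in\Lambda(t)$. The \emph{$\ell$-marked} positions are $\rev(t')$ for $t'\le t$, and $r_{t'}$ for active $t'<t$, where $t'$ ranges over $I_B(t,\ell)$. There are at most $2^{\ell+1}$ of them. A position is \emph{$\ell$-clean} if its distance from every $\ell$-marked position is at least $2^{-\ell-5}R$. At most $R/8$ positions are not $\ell$-clean.

Let $A_t$ consist of the positions $r\ge R/2$ that are clean for at least half of the levels in $\Lambda(t)$. Markov's inequality gives $|A_t|\ge R/4$. A trial with $r\in A_t$ divides its weight equally among the levels for which $r$ is clean, so each weight is at most $4/L_0$. All other weights are zero.

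The set $A_t$ depends only on earlier trial positions. Hence the sequence of triples $(r_t,h_t,k_t)$ is independent of the sequence $(x_t)$.

\subsection{The Distribution Is Hiding}

\begin{lemma}\label{lem:group}
This distribution is hiding at rate $d/4$.
\end{lemma}

\begin{proof}
Fix $t,\ell,j$, and put $K=2^{\ell+j}$. Alice's interval writes the data entries at positions $p_1<\dots<p_K$, one in each aligned interval of length $R/K$. Put $p_{K+1}=R$, and call $[p_m,p_{m+1})$ the $m$-th \emph{segment}. The segments cover $[R/2,R)$, and each has at most $2R/K\le2^{-\ell-5}R$ positions. Call a segment \emph{marked} if it contains an $\ell$-marked position. Then no $\ell$-clean position lies in a marked segment.

Let $\bar g_r$ be the value of $g_r$ at the start of $I_B$, and let $\Pi_m=\bar g_{p_m}$. Bob's view consists of
\begin{itemize}
\item all $x_{t'}$ with $t'\le t$ and $t'\notin I_A$,
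\item all triples $(r_{t'},h_{t'},k_{t'})$ with $t'<t$, and
\item the elements $\Pi_m$ of the marked segments.
\end{itemize}
Given the first two items, $(\Pi_1,\dots,\Pi_K)$ is a bijective function of the $K$ uniform elements written in $I_A$. So, given the view, the elements $\Pi_m$ of the unmarked segments are independent and uniform.

Below, ``known'' means determined by the view. If $r$ is in segment $m$, then $\bar g_r$ is $\Pi_m$ times a known element. If $r<p_1$, then $\bar g_r$ is known. In particular, $\bar g_p$ is known for every marked position $p$.

Each data entry is written in only one round. So when a round of $I_B$ writes $x$ at position $p$, it replaces $g_r$ by $g_pxg_p^{-1}g_r$ for all $r\ge p$, and $p$ is marked. By induction, whenever a trial of $I_B$ up to round $t$ begins, every $g_r$ is a known element times $\bar g_r$. It follows that the elements $g_{r_{t'}}^{-1}h_{t'}$ written by the earlier trials of $I_B$ are known. The other requirements of Definition~\ref{def:hiding}(a) are immediate. It also follows that, at the trial of round $t$,
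\begin{equation}\label{eq:coset}
g_r=\alpha_r\Pi_m\alpha_r'\qquad\text{for $r$ in segment $m$, with $\alpha_r$ and $\alpha_r'$ known.}
\end{equation}

Now fix the view and a function $\phi$ as in Definition~\ref{def:hiding}(b). The exponent there equals $\E_{r\in A_t}\xi_r(g_r)$, where
\[
\xi_r(g)=\E_{h\in H}\E_{k\in\Sigma}\Big[\phi(r,g^{-1}h,k)\chi_k(h)-\frac4{Kd}\,\phi(r,g^{-1}h,k)^2\Big].
\]
The function $\xi_r$ is zero unless $r$ is $\ell$-clean. So only unmarked segments contribute, and by~\eqref{eq:coset} their contributions are independent. It suffices to bound the exponential moment of each contribution by $1$.

Consider an unmarked segment that contains a $\theta$-fraction of $A_t$, so that $\theta\le8/K$. Each $g_r$ in it is uniform in $G$. For independent uniform $g\in G$ and $h\in H$, the pair $(g^{-1}h,h)$ is uniform in $G\times H$. By Jensen's inequality over $r$ and $h$, the exponential moment of the contribution is at most an average, over $r$ and $b\in G$, of
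\[
\E_{h\in H}\exp\Big(\theta\,\E_k[\phi(r,b,k)\chi_k(h)]-\frac{4\theta}{Kd}\E_k[\phi(r,b,k)^2]\Big)
\le\exp\Big(\Big(\frac{\theta^2}{2d}-\frac{4\theta}{Kd}\Big)\E_k[\phi(r,b,k)^2]\Big)\le1.
\]
The first inequality uses the independence of the $d$ signs and $\cosh x\le\exp(x^2/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We have $n/4<R\le n/2$ and $R/4\le N\le R$, and there are $\Theta(n)$ updates. The rate $\eta=d/4$ is at least $1/4$, and $w/\eta\le4n^{1/30}\le R^{1/20}$ for large $n$. Apply Theorem~\ref{thm:chain} and divide the score by $2N$.
\end{proof}

\section{Dynamic Connectivity Lower Bound}\label{sec:conn}

This section proves Theorem~\ref{thm:conn}.

\subsection{The Graph}\label{sec:graph}

Given $B=2^m$, let $P$ be the largest power of two with $(P+1)B+1\le n$. The graph has a special vertex $z$ and layers $V_0,\dots,V_P$, each a copy of $\{0,1\}^m$. Any remaining vertices stay isolated. Consecutive layers are joined by perfect matchings $\sigma_p:V_{p+1}\to V_p$. The map $\pi_p=\sigma_0\sigma_1\cdots\sigma_{p-1}$ sends a vertex of $V_p$ to the end of its path in $V_0$.

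The fixed prefix inserts identity matchings. After that we use two kinds of blocks.
\begin{itemize}
\item \emph{Refresh} number $\nu$, for $0\le\nu<P$, deletes the identity matching $\sigma_{\rev(\nu)}$ and inserts a fresh uniform matching in its place.
\item A \emph{phase} for $y\in\{0,1\}^m$ joins $z$ to all $u\in V_0$ with $\langle u,y\rangle=1$ modulo $2$. It then asks some queries $\con(z,x)$, and deletes the new edges again. For $x\in V_p$, the correct answer is $(-1)^{\langle\pi_p(x),y\rangle}$.
\end{itemize}
Each block makes $O(B)$ updates. The layers always induce disjoint paths, and $z$ has at most one neighbor on each. So the graph is always a forest.

\subsection{Hard Distribution}

Let $m$ be the largest power of two with $2^m\le n^{1/20}$, and put $R=P/m$. Round $t$ performs refreshes $tm,\dots,tm+m-1$. An active round then has $m$ phases, one for each unit vector $y$. Each phase asks $\beta B$ queries, with the vertices $x$ drawn independently and uniformly from $V_{P/2+1}\cup\dots\cup V_P$. Each query is a trial by itself, and all its weights equal $1/|\Lambda(t)|$.

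\subsection{The Distribution Is Hiding}

We use the permanent inequality of Carlen, Lieb and Loss~\cite{CLL06}, in the following equivalent form. If $\Pi$ is a uniform permutation of $B$ points, $g_1,\dots,g_B$ are nonnegative functions on these points, and $x$ is a uniform point, then
\begin{equation}\label{eq:cll}
\E\prod_ug_u(\Pi(u))\le\prod_u\big(\E[g_u(x)^2]\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:conn}
This distribution is hiding at rate $\eta=m/(4\beta)$.
\end{lemma}

\begin{proof}
Fix $t,\ell,j$. Bob's view consists of all query vertices up to round $t$, and all matchings drawn up to round $t$ outside $I_A$. This satisfies Definition~\ref{def:hiding}(a).

Alice's interval refreshes $K=2^{\ell+j}m$ matchings. Their indices $p_1<\dots<p_K$ lie one in each aligned interval of length $P/K$. Put $p_{K+1}=P$, and let segment $s$ consist of the layers $V_p$ with $p_s<p\le p_{s+1}$. The segments cover all layers that can be queried, and each has at most $2P/K$ layers.

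Let $\Pi_s=\pi_{p_s+1}$, taken during the phases of round $t$. Given the view, $(\Pi_1,\dots,\Pi_K)$ is a bijective function of Alice's matchings. So these permutations are independent and uniform.

Bob can follow the path from a vertex $x$ of segment $s$ to a vertex $u\in V_{p_s+1}$. Write $x\to(s,u)$ in this case. The path of $x$ then ends at $\Pi_s(u)$. For each pair $(s,u)$, a random query has $x\to(s,u)$ with probability at most $(2P/K)/(PB/2)=4/(KB)$.

Fix the view and the functions $\phi_i$. For $1\le k\le m$, put
\[
\alpha_{s,u,k}=\sum_{i\text{ in phase }k}\E_x\big[\phi_i(x)\one[x\to(s,u)]\big].
\]
Then $\sum_i\E_i[\phi_if_i]=\sum_{s,u,k}\alpha_{s,u,k}(-1)^{\Pi_s(u)_k}$. Apply~\eqref{eq:cll} to each $\Pi_s$, with $g_u(x)=\exp(\sum_k\alpha_{s,u,k}(-1)^{x_k})$. This gives
\[
\E\exp\Big(\sum_i\E_i[\phi_if_i]\Big)\le\prod_{s,u,k}\cosh(2\alpha_{s,u,k})^{1/2}\le\exp\Big(\sum_{s,u,k}\alpha_{s,u,k}^2\Big).
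\]
A phase has $\beta B$ trials, so the Cauchy--Schwarz inequality gives
\[
\sum_{s,u,k}\alpha_{s,u,k}^2\le\beta B\cdot\frac4{KB}\sum_i\E_i[\phi_i^2]=\frac1{2^{\ell+j}\eta}\sum_i\E_i[\phi_i^2].
\]
The right side is determined by the view, so Definition~\ref{def:hiding}(b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
There are $\Theta(PB)=\Theta(n)$ updates and $N=\Theta(\beta n)$ queries. Also $m=\Theta(\log n)$ and $R=\Omega(n^{0.95}/\log n)$. For large $n$ we therefore have $w/\eta=O(\beta)\le R^{1/20}$ and $\eta N=O(n\log n)\le R^{1.1}$. Since $\min\{1,\eta\}N=\Omega(n)$, Theorem~\ref{thm:chain} gives the result.
\end{proof}

\section{Dynamic Connectivity with Slow Queries}\label{sec:slow}

This section proves Theorem~\ref{thm:slow}. It uses the graph of Section~\ref{sec:graph}, but not Theorem~\ref{thm:chain}.

\subsection{Hard Distribution}

Let $B=2^m$ be the largest power of two with $B^3\le n^\gamma$. There are $B$ rounds, numbered from $0$. Each performs the next $K=P/B$ refreshes. Note that $K\ge B^2$ for large $n$.

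Let $\Lambda'(t)$ be the set of $\ell\in\{1,\dots,m-1\}$ such that bit $\ell$ of $t$ is $1$. Call round $t$ \emph{queried} if $|\Lambda'(t)|\ge(m-1)/2$. At least half of the rounds are queried. A queried round ends with $B$ phases, one for each $y\in\{0,1\}^m$, and each phase queries all $B$ vertices of $V_P$. Thus there are $\Theta(n)$ updates, and $B^3/2\le N\le B^3$. Only the matchings are random.

\subsection{Identifying Key Subproblems}

Fix a deterministic data structure and a queried round $t$. Its answers in this round form a table $F$ of $B^2$ signs $F_x(y)$, for $x\in V_P$. Put $\widehat F_x(u)=\E_y[F_x(y)(-1)^{\langle u,y\rangle}]$. The score of the round is $B\sum_x\widehat F_x(\pi(x))$, where $\pi$ is the current value of $\pi_P$.

Call $x$ a \emph{hit} if $\widehat F_x(\pi(x))>B^{-1/4}$, and let $\hits(t)$ be the number of hits. Then
\begin{equation}\label{eq:score}
\text{score of round }t\ \le\ B\cdot\hits(t)+B^{7/4}.
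\end{equation}
By Parseval's identity, for each $x$ at most $\sqrt B$ values of $\pi(x)$ make $x$ a hit. For a fixed table $F$ and an integer $r\ge B^{3/4}$, let $E_{F,r}$ be the set of permutations with at least $r$ hits. It is empty if $r>B$. Otherwise, for large $B$,
\begin{equation}\label{eq:density}
\frac{|E_{F,r}|}{B!}\le\binom BrB^{r/2}\frac{(B-r)!}{B!}\le\Big(\frac{3\sqrt B}r\Big)^r\le B^{-r/8}.
\end{equation}

A \emph{node} $v$ of level $\ell\in\{1,\dots,m-1\}$ is now an aligned block of $2^{\ell+1}$ rounds. Let $I_A(v)$ be its first quarter and $I_B(v)$ its other three quarters. Let $P_A(v)$ and $P_B(v)$ be the sets of cells probed in these intervals, and let $T_v$ be the number of probes in $v$. Put
\[
\cost(v)=2T_v+3w|P_A(v)\cap P_B(v)|.
\]

\begin{lemma}\label{lem:hits}
Let $t$ be a queried round and $\ell\in\Lambda'(t)$. Let $v$ be the node of level $\ell$ containing $t$, and put $k=2^{\ell-1}K$. With probability at least $1-2^{1-B^{3/4}}$,
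\[
\hits(t)\le B^{3/4}+\frac{128\,\cost(v)}{km}.
\]
\end{lemma}

We first show that this lemma suffices.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Charge each cell of $P_A(v)\cap P_B(v)$ to its first probe in $I_B(v)$. The smallest aligned block containing that probe and the previous probe to the same cell is either $v$ or the first half of $v$. So each probe is charged at most twice. Also $\sum_vT_v\le mT$. Hence $\sum_v\cost(v)\le(2m+6w)T$.

Except with probability $Bm\,2^{1-B^{3/4}}$, the inequality of Lemma~\ref{lem:hits} holds for all $t$ and $\ell$. Average it over $\ell\in\Lambda'(t)$ and sum over the queried rounds. A node of level $\ell$ is used only by the $2^\ell$ rounds of its second half, so
\[
\sum_t\hits(t)\le B^{7/4}+\frac2{m-1}\cdot\frac{256}{Km}\sum_v\cost(v)=B^{7/4}+O\Big(\frac T{K\log n}\Big).
\]
We have $2N\ge B^3$ and $KB^2=\Theta(n)$. So~\eqref{eq:score} gives $\adv\le2B^{-1/4}+O(T/(n\log n))$. Since $B=\Theta(n^{\gamma/3})$, the theorem follows.
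\end{proof}

\subsection{Communication Game}

Fix $t$, $\ell$ and $v$ as in Lemma~\ref{lem:hits}. Alice's input is the $k$ matchings drawn in the first quarter of $v$. Bob's input is the $k$ matchings drawn in the second quarter. Condition on all other matchings. The memory at the start of $v$ is then fixed. The operations of $I_A(v)$ depend only on Alice's input, and those of $I_B(v)$ only on Bob's.

The refresh numbers in these two quarters form an aligned interval of length $2k$. After bit reversal, Alice's and Bob's indices therefore alternate, starting with Alice's. Round $t$ comes after both quarters. We absorb the fixed matchings into the inputs by multiplication, which preserves independence and uniformity. The inputs become independent uniform $a,b\in S_B^k$, where $S_B$ is the symmetric group, and
\[
\pi=a\bullet b:=a_1b_1a_2b_2\cdots a_kb_k.
\]

The \emph{certificate} of $(a,b)$ is the tuple $\Gamma(a,b)=(M,F,p,q)$. Here $M$ lists the cells of $P_A\cap P_B$, with their contents at the end of $I_A$. The table $F$ holds the answers of round $t$. Finally, $p=|P_A\setminus P_B|$ and $q=|P_B\setminus P_A|$.

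\begin{lemma}\label{lem:partition}
For every tuple $\Gamma=(M,F,p,q)$ and every set $Z$ of addresses, there are sets $\cA_{\Gamma,Z},\cB_{\Gamma,Z}\subseteq S_B^k$ with the following property. For all $a,b$, and for uniformly random $Z$,
\[
\one[\Gamma(a,b)=\Gamma]=2^{p+q}\Pr_Z[a\in\cA_{\Gamma,Z},\ b\in\cB_{\Gamma,Z}].
\]
\end{lemma}

\begin{proof}
Let $I$ be the set of addresses in $M$. Alice runs $I_A$. She accepts if she probes all of $I$, leaves there the contents listed in $M$, and probes exactly $p$ other cells, all inside $Z$.

Bob takes the memory from the start of $v$, overwrites it according to $M$, and runs $I_B$. He accepts if he probes all of $I$, obtains the table $F$, and probes exactly $q$ other cells, all outside $Z$. Let $\cA_{\Gamma,Z}$ and $\cB_{\Gamma,Z}$ be the sets of accepted inputs.

Suppose both accept. Then each cell Bob probes is either correctly listed in $M$ or untouched by Alice, so his run is the real one. Hence $I=P_A\cap P_B$ and $\Gamma(a,b)=\Gamma$. Conversely, suppose $\Gamma(a,b)=\Gamma$. Then both accept exactly when $Z$ contains $P_A\setminus P_B$ and avoids $P_B\setminus P_A$. These two sets are disjoint, so this has probability $2^{-p-q}$.
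\end{proof}

\subsection{Communication Lower Bound}

The bound on large representations in the next proof is essentially that of Derksen and Viola~\cite{DV23}. Their mixing theorem needs all nontrivial representations to be large, which fails for $S_B$. We instead bound the contribution of the small representations pointwise.

\begin{lemma}\label{lem:rect}
Let $G$ be a finite group with $\kappa$ conjugacy classes, and let $k\ge2$ and $\Delta\ge1$. Let $\cA,\cB\subseteq G^k$ and $E\subseteq G$. For independent uniform $a,b\in G^k$,
\[
\Pr[a\in\cA,\ b\in\cB,\ a\bullet b\in E]\le\kappa\Big(\Delta^2\frac{|E|}{|G|}\Pr[a\in\cA,\ b\in\cB]+\Delta^{2-k}\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho$ range over the $\kappa$ irreducible unitary representations of $G$, with dimensions $d_\rho$. Let $\|\cdot\|$ be the Hilbert--Schmidt norm. Fourier inversion gives
\[
\one_E(x)=\sum_\rho d_\rho\,\mathrm{tr}\big(\widehat E_\rho^{\,*}\rho(x)\big),\qquad\text{where }\widehat E_\rho=\E_y[\one_E(y)\rho(y)].
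\]
We substitute $x=a\bullet b$, multiply by $\one_\cA(a)\one_\cB(b)$, and take expectations.

We have $\|\rho(x)\|=\sqrt{d_\rho}$ and $\|\widehat E_\rho\|\le\sqrt{d_\rho}\,|E|/|G|$. So the term of $\rho$ has absolute value at most $d_\rho^2|E|/|G|$ at every $x$. This handles the representations with $d_\rho\le\Delta$.

For the others, define
\[
X(i_0,\dots,i_{2k-1})=\E_a\Big[\one_\cA(a)\prod_{s=1}^k\rho(a_s)_{i_{2s-2},i_{2s-1}}\Big],\qquad
X'(i_1,\dots,i_{2k})=\E_b\Big[\one_\cB(b)\prod_{s=1}^k\rho(b_s)_{i_{2s-1},i_{2s}}\Big].
\]
By Schur orthogonality, the products of matrix entries in $X$ are orthogonal functions of $a$, each of squared norm $d_\rho^{-k}$. Bessel's inequality gives $\sum|X|^2\le d_\rho^{-k}$, and likewise $\sum|X'|^2\le d_\rho^{-k}$.

The $(i_0,i_{2k})$ entry of the matrix $\E[\one_\cA(a)\one_\cB(b)\rho(a\bullet b)]$ is the sum of $X\cdot X'$ over $i_1,\dots,i_{2k-1}$. By Cauchy--Schwarz, this matrix has norm at most $d_\rho^{-k}$. So a representation with $d_\rho>\Delta$ contributes at most $d_\rho^{3/2-k}\le\Delta^{2-k}$.
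\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hits}]
The number $\kappa$ of conjugacy classes of $S_B$ is the number of partitions of $B$, which is at most $\exp(3\sqrt B)$. Fix an integer $r\ge B^{3/4}$, and put $\Delta=B^{r/32}$ and $\theta=krm/128$. Lemmas~\ref{lem:partition} and~\ref{lem:rect}, together with~\eqref{eq:density}, show that every tuple $\Gamma=(M,F,p,q)$ satisfies
\[
\Pr[\Gamma(a,b)=\Gamma,\ \hits(t)\ge r]\le\kappa\big(B^{-r/16}\Pr[\Gamma(a,b)=\Gamma]+2^{p+q}\Delta^{2-k}\big).
\]
If $\cost(v)\le\theta$, then the certificate has $3w|M|+2(p+q)\le\theta$. Over all such tuples,
\[
\sum_\Gamma2^{p+q}\le2^{B^2+\theta}\sum_M2^{-3w|M|}\sum_{p,q\ge0}2^{-p-q}\le2^{B^2+\theta+3}\le2^{2\theta}=\Delta^{k/2}.
\]
The last inequality uses $k\ge B^2$. For large $n$ it follows that
\[
\Pr[\cost(v)\le\theta,\ \hits(t)\ge r]\le\kappa\big(B^{-r/16}+\Delta^{2-k/2}\big)\le2\kappa B^{-r/16}\le2^{-r}.
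\]
A union bound over all integers $r\ge B^{3/4}$ completes the proof.
\end{proof}

\appendix

\section{Proofs of the Further Results}\label{app:further}

We use the Euler tour trees of Henzinger and King~\cite{HK99}, stored in balanced trees of degree $\Theta(\beta)$ for some $2\le\beta\le n$. They maintain connectivity in a forest exactly, with update time $O(\beta\log n/\log\beta)$ and query time $O(\log n/\log\beta)$, and they occupy $O(n)$ cells.

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
We may assume $\gamma\le1/2$. First let $t_u\le t_q$. On the distribution of Theorem~\ref{thm:slow} we have $\E[T]=O(nt_u)$, so the advantage is $O(t_u/\log n)$.

Now let $t_u>t_q$, and put $\beta=\lceil t_u/t_q\rceil$. If $\beta>n^{1/30}$, the claimed bound on the advantage is a constant and there is nothing to prove. Otherwise $\E[T]=O(\beta nt_q)$ on the distribution of Theorem~\ref{thm:conn}. Integrating the tail bound of that theorem shows that the advantage is $O(t_q\log(2\beta)/\log n+n^{-1/2})$, as required.

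For the matching data structure, put $\beta=\min\{n,\lceil1+t_u/t_q\rceil\}$ and
\[
\theta=\min\{1,\ \min\{t_u,t_q\}\log\beta/\log n\}.
\]
With probability $\theta$, use Euler tour trees of degree $\Theta(\beta)$. Otherwise ignore all updates and guess all answers. The costs are $(O(t_u),O(t_q))$ and the advantage is $\theta/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) Both problems have an exact data structure with time $O(\tau_0)$ per operation that can be built with $O(n)$ probes. For forests, take $\beta=2$ above. For Group Range, take a balanced tree of degree $\Theta(2+w/\log|G|)$. Each node stores the products of its children's ranges, packed into $O(1)$ cells.

Cut the sequence into $\lceil1/\epsilon\rceil$ nearly equal windows, and choose one uniformly. Before that window, only record the array or the edge list, using $O(1)$ probes per update. When the window begins, build the exact data structure, and use it until the window ends. Guess all other answers. Then $T=O(n+\epsilon n\tau_0)=O(\epsilon n\tau_0)$, and each query falls in the window with probability at least $\epsilon/2$.

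(b) Split a group element into $a$ blocks of $b$ bits. Encode each block by the indicator vector of its value, which has length $2^b$. Two coordinates of one block are never both $1$, while one coordinate from each block takes all patterns. So the VC-dimension is $a$.

Apply a random linear map $\mathbb Z_2^b\to\mathbb Z_2^2$ to every block, and maintain the images in the exact data structure for $\mathbb Z_2^{2a}$. A query asks whether one block of a range sum equals a given value. Answer yes if the two images agree. This errs with probability at most $1/4$.
\end{proof}

\end{document}
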